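\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\CL}{\mathcal L_\mu^s}
\newcommand{\CE}{\mathcal E}
\newcommand{\Dt}{(-\Delta)^s_\tau}
\newcommand{\Os}{\Omega^*}
\newcommand{\pO}{p_\mu^\Omega}
\newcommand{\PhO}{\Phi_{s,\mu}^\Omega}
\newcommand{\X}{\mathbf X}
\newcommand{\GM}{\mathfrak M}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Fractional Hardy operators on open sets]{Poisson problems for fractional Hardy operators on arbitrary open sets}
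\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Poisson problem with measure data for $(-\Delta)^s+\mu|x|^{-2s}$ on an arbitrary open set containing the origin, for all $\mu$ down to and including the critical Hardy constant. We obtain a necessary and sufficient condition for solvability. On a bounded set, it says that the source integrates the product of the ground state $|x|^{\tau}$ and the torsion function of $(-\Delta)^s$. This improves a theorem of Chen, Gkikas and Nguyen, which gives a sufficient condition on bounded domains with the exterior ball property. The proof rests on sharp two-sided estimates of the heat kernel, valid on every open set containing the origin, and of the Green function, valid on every bounded one. We also prove a two-sided a priori estimate, a Kato inequality for measures, and weak Lebesgue estimates with optimal exponents.
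\end{abstract}

\maketitle

{\footnotesize \textit{Key words: fractional Hardy operator; measure data; Green function; heat kernel; torsion function.}}

\tableofcontents

\section{Introduction}

\subsection{Overview of the literature}
Let $N\ge2$ and $s\in(0,1)$. This paper concerns the fractional Hardy operator
\[
\CL:=(-\Delta)^s+\frac{\mu}{|x|^{2s}},\qquad
(-\Delta)^su(x):=\mathrm{p.v.}\int_{\R^N}(u(x)-u(y))J(x-y)\,dy,
\]
where $J(z)=C_{N,s}|z|^{-N-2s}$ is normalized so that $(-\Delta)^s$ has symbol $|\xi|^{2s}$. The two terms scale in the same way, so the potential changes the behavior of solutions at the origin. By Hardy's inequality (see \cite{FLS}), $\CL$ is nonnegative exactly when
\[
\mu\ge\mu_0:=-2^{2s}\,\Gamma^2\big(\tfrac{N+2s}4\big)\big/\Gamma^2\big(\tfrac{N-2s}4\big).
\]
For $\mu<\mu_0$ the heat kernel is identically infinite \cite{BGJP}. We assume $\mu\ge\mu_0$ throughout.

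Chen and Weth \cite{CW} showed that $\CL u=0$ has in $\R^N\setminus\{0\}$ the two solutions
\[
h(x):=|x|^{\tau},\qquad
\Phi_{s,\mu}(x):=\begin{cases}|x|^{2s-N-\tau}&\text{if }\mu>\mu_0,\\ |x|^{\tau}\,|\ln|x||&\text{if }\mu=\mu_0.\end{cases}
\]
The exponent $\tau=\tau_+(s,\mu)\in[\frac{2s-N}2,2s)$ has the sign of $\mu$, and $\tau=\frac{2s-N}{2}$ if and only if $\mu=\mu_0$. They interpreted $\Phi_{s,\mu}$ as a fundamental solution by means of the dual operator
\[
\Dt\psi(x):=\lim_{\delta\to0}(-\Delta)^s_{\tau,\delta}\psi(x),\quad
(-\Delta)^s_{\tau,\delta}\psi(x):=\int_{|x-y|>\delta}(\psi(x)-\psi(y))J(x-y)h(y)\,dy,
\]
which satisfies $\Dt\psi=\CL(h\psi)$.

Measure sources were treated by Chen and V\'eron \cite{CV} for $\mu=0$, and by Chen, Gkikas and Nguyen \cite{CGN} for $\mu\geq\mu_0$. Let $\Omega\ni0$ be a bounded domain with the exterior ball property, and let $d(x)=\mathrm{dist}(x,\partial\Omega)$. The main theorem of \cite{CGN} (Theorem 1.9 there) gives a unique weak solution of
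\begin{equation}\label{P}
\left\{\begin{aligned}\CL u&=\nu+\ell\delta_0&&\text{in }\Omega,\\ u&=0&&\text{in }\R^N\setminus\Omega,\end{aligned}\right.
\end{equation}
whenever $\ell\in\R$ and $\nu$ is a Radon measure on $\Os:=\Omega\setminus\{0\}$ with
\begin{equation}\label{old}
\int_{\Os}d(x)^s|x|^\tau\,d|\nu|<\infty .
\end{equation}
It also bounds $u$ in $L^1(\Omega;|x|^{-b})$ for $b<2s-\tau$. The authors remark that the exterior ball property can be dropped together with the factor $d^s$, and that no Green function in $\Omega$ was available to them. Their sequel \cite{CGN2} contains weak Lebesgue estimates for measures without boundary weight. It also contains the bound $|u|\le C|x|^\tau$ near the origin, for $\mu\le0$ and sources supported away from $0$.

In $\R^N$, sharp heat kernel estimates are due to Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} for $\mu<0$. For $\mu>0$ they are due to Jakubowski and Wang \cite{JW} and to Cho, Kim, Song and Vondra\v cek \cite{CKSV}. The Green function of $\R^N$ for $\mu_0<\mu<0$ was estimated in \cite{BBGM}. The paper \cite{CKSV} also factorizes Dirichlet heat kernels with nonnegative critical potentials on $\kappa$-fat sets; for such sets and $\mu>0$, Theorem \ref{t:heat}(i) below is close to its results. For $\mu<0$ on bounded sets, ground states and large time asymptotics were studied in \cite{BBB}, and heat kernel bounds in terms of $h$ in \cite{BA}. For $\mu=0$ see \cite{Kul,CKS,BGR}, and for the local operator see \cite{FMT}.

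\subsection{The problem and main results}
We study \eqref{P} assuming only that
\[
\Omega\subset\R^N\ \text{is open and}\ B_\rho:=B_\rho(0)\subset\Omega\ \text{for some }\rho>0 .
\]
Three points need attention.

\smallskip
$\bullet$ Without boundary regularity, no power of $d$ describes the decay of solutions. We compare $\CL$ with $(-\Delta)^s$ on the same set instead of using barriers.

$\bullet$ For $\mu<0$ the potential creates mass, and for $\mu=\mu_0$ an unbounded set may have no Green function.

$\bullet$ To treat $\delta_0$ as a measure, the test functions must have a value at the origin.

\smallskip
Let $D_n\Subset\Os$ be an increasing exhaustion of $\Os$ by smooth bounded open sets. The potential is bounded on $D_n$, so $\CL$ has a continuous Dirichlet heat kernel there. These kernels increase with $n$, and we call their limit $\pO(t,x,y)$. It is extended by zero outside $\Omega$. Put
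\[
G_\mu^\Omega(x,y):=\int_0^\infty\pO(t,x,y)\,dt,\qquad \G[\nu](x):=\int_{\Os}G_\mu^\Omega(x,y)\,d\nu(y),
\]
\[
H_t(x):=\Big(1\wedge\frac{|x|}{t^{1/2s}}\Big)^{\tau},\qquad
\theta_t(x):=\int_0^t\!\!\int_\Omega p_0^\Omega(r,x,y)\,dy\,dr,\qquad \Theta:=\theta_\infty .
\]
Thus $\Theta$ is the torsion function, that is, the minimal solution of $(-\Delta)^s\Theta=1$ in $\Omega$ with $\Theta=0$ outside $\Omega$. It does not depend on $\mu$.

\emph{The constants implicit in $\lesssim$ and $\approx$ depend only on $N,s,\mu,\rho$, and on $T,R,b$ when these occur. They do not otherwise depend on $\Omega$.}

\begin{theorem}\label{t:heat}
$(i)$ For $0<t\le T$ and $x,y\in\Os$,
\begin{equation}\label{heat}
\pO(t,x,y)\approx H_t(x)H_t(y)\,p_0^\Omega(t,x,y).
\end{equation}
$(ii)$ If $\Omega\subset B_R$, there is $\lambda_1\approx1$ such that, for $t\ge\rho^{2s}$ and $x,y\in\Os$,
\begin{equation}\label{large}
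\pO(t,x,y)\approx e^{-\lambda_1t}\,|x|^\tau\Theta(x)\,|y|^\tau\Theta(y).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:green}
Let $\Omega\subset B_R$. For distinct $x,y\in\Os$ with $|x|\le|y|$,
\begin{equation}\label{green}
G_\mu^\Omega(x,y)\approx\Big(\frac{|x|}{|y|}\Big)^{\tau}G_0^\Omega(x,y)+
\begin{cases}0&\text{if }\mu>\mu_0,\\ |x|^\tau|y|^\tau\ln^+\dfrac{\rho}{2|y|}&\text{if }\mu=\mu_0.\end{cases}
\end{equation}
\end{theorem}

If $\Omega$ is $C^{1,1}$, then $G_0^\Omega(x,y)$ is comparable to $|x-y|^{2s-N}\big(1\wedge \frac{d(x)d(y)}{|x-y|^{2}}\big)^s$ and $\Theta$ is comparable to $d^s$ (see \cite{CKS}). In that case \eqref{green} is fully explicit.

To include unbounded sets we use the weights
\[
w(x):=(1+|x|^2)^{-\frac{N+2s}2},\quad \omega_b:=(1\wedge|x|)^{-b}w,\quad m:=H_1\theta_1w,\quad \varphi:=\G[w].
\]
On a bounded set $\omega_b$ is comparable to $|x|^{-b}$. The function $\varphi$ will replace $d^s|x|^\tau$ in \eqref{old}. Consider the condition
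\begin{equation}\tag{G}\label{G}
\mu>\mu_0,\quad\text{or}\quad\R^N\setminus\Omega\text{ has positive capacity for the kernel }|x-y|^{2s-N}.
\end{equation}

\begin{theorem}\label{t:weight}
$(i)$ If \eqref{G} fails, then $G_\mu^\Omega\equiv\infty$. If \eqref{G} holds, then $G_\mu^\Omega$ is finite off the diagonal and $m\lesssim\varphi\le C\min\{h,H_1\theta_1\}$, where $C=C(N,s,\mu,\Omega)$.

$(ii)$ The function $\varphi$ is comparable to $m$ on all of $\Os$ if and only if $\Theta$ is bounded. In that case it is comparable to $(1\wedge|x|)^\tau\,\Theta\, w$.

$(iii)$ If $\Omega\subset B_R$, then $\varphi\approx|x|^\tau\Theta$.
\end{theorem}

The torsion function is bounded, for example, if $\Omega$ has finite measure or lies in a slab. When it is unbounded, (i) determines $\varphi$ on bounded subsets of $\Omega$, but we do not obtain an explicit formula for its decay at infinity.

Under \eqref{G}, let $H_0^s(\Omega;|x|^\tau)$ be the completion of $C_0^\infty(\Os)$ for the inner product
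\[
\langle\psi,\xi\rangle_{s,\tau}:=\frac12\iint_{\R^N\times\R^N}(\psi(x)-\psi(y))(\xi(x)-\xi(y))J(x-y)h(x)h(y)\,dx\,dy.
\]
It is a space of functions by Lemma \ref{l:dual}. For bounded $\Omega$ it is the space used in \cite{CGN}, by \cite[Proposition 2.1]{CGN}, and the next definition then agrees with theirs.

\begin{definition}
For $b<2s-\tau$, the test space $\X_b$ consists of all $\psi\in H_0^s(\Omega;|x|^\tau)$ such that:

(a) $\Dt\psi$ exists a.e.\ in $\Omega$, and $|\Dt\psi|\le C\omega_b$ there;

(b) on each compact subset of $\Os$, the functions $(-\Delta)^s_{\tau,\delta}\psi$ with $\delta$ small have a common integrable majorant.
\end{definition}

\begin{theorem}\label{t:fund}
Assume \eqref{G} and let $b<2s-\tau$. Every $\psi\in\X_b$ has a representative which is continuous in $\Omega$, origin included, and $h|\psi|\le C_\psi\varphi$. There is $c_{s,\mu}>0$, depending only on $N,s,\mu$, such that
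\[
\PhO(y):=c_{s,\mu}\lim_{x\to0}\frac{G_\mu^\Omega(x,y)}{h(x)},\qquad y\in\Os,
\]
is well defined, $\PhO/\Phi_{s,\mu}\to1$ at the origin, $\PhO\approx\varphi$ in $\Omega\setminus B_{\rho/2}$, and
\begin{equation}\label{dirac}
\int_\Omega\PhO\,\Dt\psi\,dx=c_{s,\mu}\psi(0),\qquad\forall\psi\in\X_b.
\end{equation}
\end{theorem}

Let $\GM(\Os;\varphi)$ be the space of Radon measures on $\Os$ with $\|\nu\|_\varphi:=\int\varphi\,d|\nu|<\infty$.

\begin{definition}\label{d:weak}
Assume \eqref{G}, $\nu\in\GM(\Os;\varphi)$ and $\ell\in\R$. A \emph{weak solution} of \eqref{P} is a function $u$ vanishing outside $\Omega$ such that, for every $b<2s-\tau$, we have $u\in L^1(\Omega;\omega_b)$ and
\begin{equation}\label{weak}
\int_\Omega u\,\Dt\psi\,dx=\int_{\Os}\psi h\,d\nu+c_{s,\mu}\ell\,\psi(0),\qquad\forall\psi\in\X_b.
\end{equation}
\end{definition}

By \eqref{dirac} and Remark \ref{r:same}, this is the notion of \cite{CGN} in the setting of that paper. Our main result consists of the next two theorems. We write $\varphi_*:=\lim_{x\to0}\varphi(x)/h(x)$. This limit exists by Lemma \ref{l:pot}, and $\varphi_*\approx1$ if $\Omega\subset B_R$.

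\begin{theorem}\label{t:main}
Assume \eqref{G}, $\nu\in\GM(\Os;\varphi)$ and $\ell\in\R$.

$(i)$ Problem \eqref{P} has exactly one weak solution, namely $u=\G[\nu]+\ell\PhO$. In particular, $u$ increases with $\nu$ and $\ell$. For $b<2s-\tau$,
\begin{equation}\label{apriori}
\|u\|_{L^1(\Omega;\omega_b)}\lesssim\|\nu\|_\varphi+|\ell|\varphi_*,
\end{equation}
and the reverse inequality holds if $\nu\ge0$ and $\ell\ge0$.

$(ii)$ If $\nu=f\,dx+\eta$ with $f\in L^1(\Omega;\varphi)$, then for all $0\le\psi\in\X_b$,
\begin{equation}\label{kato}
\int_\Omega u^+\Dt\psi\,dx\le\int_{\{u>0\}}f\psi h\,dx+\int_{\Os}\psi h\,d\eta^++c_{s,\mu}\ell^+\psi(0).
\end{equation}
\end{theorem}

Neither hypothesis can be weakened, even if one asks only for a distributional supersolution.

\begin{theorem}\label{t:nec}
Let $\nu\neq0$ be a nonnegative Radon measure on $\Os$. Suppose that $0\le u\in L^1(\R^N;w)$ and
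\[
\int_{\R^N}u\,\CL\zeta\,dx\ge\int\zeta\,d\nu,\qquad\forall\,0\le\zeta\in C_0^\infty(\Os).
\]
Then \eqref{G} holds, $\nu\in\GM(\Os;\varphi)$, and $u\ge\G[\nu]$ a.e.
\end{theorem}

Consequently, \emph{on every bounded open set containing the origin, and for every $\mu\ge\mu_0$, problem \eqref{P} with $\nu\geq0$ and $\ell\ge0$ has a nonnegative solution if and only if}
\begin{equation}\label{new}
\int_{\Os}|x|^\tau\,\Theta(x)\,d\nu<\infty .
\end{equation}
The exterior ball property gives $\Theta\le Cd^s$ \cite[Lemma 2.7]{RS}, so Theorem \ref{t:main} contains Theorems 1.6, 1.7 and 1.9 of \cite{CGN}. At a conical boundary point, $\Theta$ decays with the homogeneity exponent of the cone; this follows from Theorem \ref{t:fund} with $\mu=0$ and from \cite{BB,BKK}. At a vertex of a cube the exponent exceeds $s$, so \eqref{new} is strictly weaker than \eqref{old}. At a reentrant corner it is less than $s$, so \eqref{old} is no longer sufficient.

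The range of $b$ in \eqref{apriori} is optimal, since $\Phi_{s,\mu}|x|^{\tau-2s}$ is not integrable at the origin. The last theorem gives the optimal gain of integrability.

\begin{theorem}\label{t:marc}
Let $\Omega$ be bounded. Put $\gamma=\max\{s,\tau\}$ if $\Omega$ is $C^{1,1}$, and $\gamma=2s$ otherwise. Let $q=\frac{N+\gamma}{N+\gamma-2s}$. The weak solution of \eqref{P} satisfies
\begin{equation}\label{marc}
\sup_{\lambda>0}\lambda\Big(\int_{\{|u|>\lambda\}}\varphi\,dx\Big)^{1/q}\le C(N,s,\mu,\Omega)\,(\|\nu\|_\varphi+|\ell|).
\end{equation}
The exponent cannot be increased for any $C^{1,1}$ set. The general exponent $q=1+\frac{2s}N$ cannot be increased in the class of bounded open sets, for any $\mu\ge\mu_0$.
\end{theorem}

Our starting point is the estimate in $\R^N$ from \cite{BGJP,JW,CKSV}. We localize it by combining Dynkin's formula for a cut-off function with the Ikeda--Watanabe formula. This device comes from the work of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} on the boundary Harnack inequality, and from its parabolic versions \cite{CKS,BGR,CKSV}. Working with the truncated exit time $\theta_t$, rather than with the survival probability, lets us avoid any geometric assumption. For $\mu=0$, estimate \eqref{large} goes back to Kulczycki \cite{Kul}. For $\Omega=\R^N$ and $\mu<0$, the limit at the origin of the heat kernel divided by $h$ was obtained in \cite{BJKP}. The passage from kernels to weak solutions is the classical duality method.

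\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s:set} collects the tools. Theorems \ref{t:heat}--\ref{t:weight} are proved in Section \ref{s:ker}, Theorem \ref{t:fund} in Section \ref{s:dual}, and Theorems \ref{t:main}--\ref{t:marc} in Section \ref{s:poisson}.

\medskip
\noindent\textbf{Notation.} We put $V:=\mu|x|^{-2s}$, $p_\mu:=p_\mu^{\R^N}$, $A:=B_1\setminus B_{1/2}$, $\kappa:=\max\{\tau,0\}/2s<1$ and $b_0:=\max\{0,-\tau\}<2s-\tau$. A constant written $C$ may depend on $\Omega$ and on the functions under consideration. A dilation changes $H_1$, $\theta_1$ and $\omega_b$ only by bounded factors, so \emph{in the proofs we take $\rho=8$}. Since $\omega_b$ and $\X_b$ increase with $b$, we may assume $b\ge b_0$ in upper bounds and in statements about test functions.

\section{Semigroup setting}\label{s:set}

\subsection{The Feynman--Kac semigroup}
Let $(X_t,\PP_x)$ be the isotropic stable process generated by $-(-\Delta)^s$. Let $\sigma_D$ be its exit time from an open set $D$, and put $e_t:=\exp(-\int_0^tV(X_r)\,dr)$. The origin is polar, so $0<e_t<\infty$ almost surely when $x\ne0$. We use the following standard facts; see \cite{Book}, and \cite{FPY} for the strong Markov property of bridges.

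The kernel $p_\mu^D$ is symmetric, increases with $D$, satisfies the Chapman--Kolmogorov equation, and
\[
P_t^Df(x):=\int p_\mu^D(t,x,y)f(y)\,dy=\E_x[e_tf(X_t);\,t<\sigma_D].
\]
We write $P_t:=P_t^\Omega$, and we write $S_t^D$ for $P_t^D$ when $\mu=0$. Thus $\theta_t(x)=\E_x[t\wedge\sigma_\Omega]$, and in particular $\theta_t\le2\theta_{t/2}$. If $U\subset D$ is open, $x\in U$ and $y\notin\partial U$, then
\begin{equation}\label{hunt}
p_\mu^D(t,x,y)=p_\mu^U(t,x,y)+\E_x\big[e_{\sigma_U}\,p_\mu^D(t-\sigma_U,X_{\sigma_U},y);\,\sigma_U<t\big].
\end{equation}
If $F(r,z)\ge0$ vanishes for $z\in\overline U$, the Ikeda--Watanabe formula reads
\begin{equation}\label{IW}
\E_x[e_{\sigma_U}F(\sigma_U,X_{\sigma_U});\sigma_U<\infty]=\int_0^\infty\!\!\int_U\int_{\R^N} p_\mu^U(r,x,\xi)J(\xi-z)F(r,z)\,dz\,d\xi\,dr .
\end{equation}
For $g\in C_b^2(\R^N)$, Dynkin's formula reads
\begin{equation}\label{dynkin}
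\E_x\,g(X_{t\wedge\sigma_U})=g(x)-\int_0^tS_r^U[(-\Delta)^sg](x)\,dr .
\end{equation}
Finally, if $U\cap B_1=\emptyset$, then $|V|\le|\mu|$ on $U$, so $p_\mu^U\approx p_0^U$ for $t\le T$.

\begin{theorem}[{\cite[Theorems 1.1, 3.1]{BGJP}, \cite[Theorems 1.1, 2.4]{JW}}]
The kernel $p_\mu$ is continuous for $t>0$ and $x,y\ne0$. In this range,
\begin{gather}
p_\mu(t,x,y)\approx H_t(x)H_t(y)\Big(t^{-N/2s}\wedge\frac t{|x-y|^{N+2s}}\Big),\label{W}\\
\int_{\R^N}p_\mu(t,x,y)h(y)\,dy=h(x).\label{inv}
\end{gather}
\end{theorem}

The kernel $p_\mu$ is invariant under rotations, and $p_\mu(a^{2s}t,ax,ay)=a^{-N}p_\mu(t,x,y)$ for $a>0$. By \eqref{inv}, $P_th\le h$. For $t\le T$ we have $H_t\approx1$ outside $B_{1/2}$. From the definition of $H_t$ and from \eqref{W},
\begin{gather}
H_r\le(t/r)^\kappa H_t,\quad\text{hence}\quad rH_r\le tH_t,\qquad0<r\le t,\label{H}\\
\int_{B_{1/2}(x)}p_\mu(t,x,y)\,dy\approx\int_{\R^N}p_\mu(t,x,y)\,dy\approx H_t(x),\qquad t\le T.\label{mass}
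\end{gather}

\subsection{Truncated exit times}
The next lemma takes the place of boundary barriers.

\begin{lemma}\label{l:exit}
Let $x\in\Omega$, $t\le T$ and $\sigma:=\sigma_{\Omega\cap B_1(x)}$. Then
\[
\theta_t(x)\approx\E_x[t\wedge\sigma]\qquad\text{and}\qquad\int_0^t\Big(\frac t{t-r}\Big)^\kappa S_r^\Omega w(x)\,dr\lesssim w(x)\theta_t(x).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $v=1$ or $v=w$. In both cases $|(-\Delta)^sv|\lesssim v$, and $S_r^{\R^N}v\lesssim v$ for $r\le T$. Fix $\chi\in C_0^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$, and put $g:=v\,(1-\chi(\cdot-x))$. Then $g\geq0$, $g(x)=0$, $g=v$ outside $B_1(x)$, and $|(-\Delta)^sg|\lesssim v(x)$ in $B_1(x)$. On the event $\{\sigma<\sigma_\Omega\}$ we have $X_\sigma\notin B_1(x)$. Hence \eqref{dynkin} gives
\[
\E_x[v(X_\sigma);\,\sigma\le t,\ \sigma<\sigma_\Omega]\le\E_x\,g(X_{t\wedge\sigma})\lesssim v(x)\,\E_x[t\wedge\sigma].
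\]
By the strong Markov property at $\sigma$,
\[
S_r^\Omega v(x)\lesssim v(x)\big(\PP_x(\sigma>r)+\E_x[t\wedge\sigma]\big),\qquad r\le t.
\]
The function $(t/(t-r))^\kappa$ is nondecreasing in $r$ and has mean $(1-\kappa)^{-1}$ on $(0,t)$, while $\PP_x(\sigma>r)$ is nonincreasing. Chebyshev's integral inequality therefore yields
\[
\int_0^t\Big(\frac t{t-r}\Big)^\kappa S_r^\Omega v(x)\,dr\lesssim v(x)\,\E_x[t\wedge\sigma]\le v(x)\theta_t(x).
\]
The choices $v=1$ and $v=w$ give the two claims.
\end{proof}

\section{Heat kernel and Green function}\label{s:ker}

\subsection{Heat kernel estimates}
We first place both points near the origin, then only one of them, and finally neither.

\begin{lemma}\label{l:in}
For $t\le T$ and $x,y\in B_6\setminus\{0\}$,
\[
0\le(p_\mu-\pO)(t,x,y)\lesssim t^2H_t(x)H_t(y)\qquad\text{and}\qquad\pO(t,x,y)\approx p_\mu(t,x,y).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
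Let $\sigma=\sigma_{B_8}$. We integrate \eqref{hunt}, with $D=\R^N$ and $U=B_8$, over $\R^N\setminus B_7$ in the last variable. By \eqref{mass} and \eqref{W},
\[
\E_x[e_\sigma;\sigma<t]\lesssim\int_{|z|>7}p_\mu(t,x,z)\,dz\lesssim tH_t(x).
\]
For $|z|\ge8$ and $r\le t$ we have $p_\mu(r,z,y)\lesssim rH_r(y)\le tH_t(y)$. Since $p_\mu^{B_8}\le\pO$, the first claim follows from \eqref{hunt}.

By \eqref{W}, $p_\mu(t,x,y)\gtrsim tH_t(x)H_t(y)$. Hence $\pO\ge p_\mu/2$ for $t\le t_0=t_0(N,s,\mu)$. If $t_0<t\le T$, divide $[0,t]$ into equal intervals of length in $[t_0/2,t_0]$. The Chapman--Kolmogorov equation, with all intermediate points restricted to $A$, gives $\pO(t,x,y)\gtrsim H_t(x)H_t(y)\approx p_\mu(t,x,y)$.
\end{proof}

\begin{lemma}\label{l:mix}
For $t\le T$, $0<|y|\le2$ and $x\in\Omega$ with $|x|\ge|y|+\frac12$,
\[
\pO(t,x,y)\approx\theta_t(x)w(x)H_t(y).
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
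If $|x|<6$, then $\theta_t(x)\approx t$ and Lemma \ref{l:in} applies. Let $|x|\ge6$.

\smallskip\noindent\textit{Upper bound.} We use \eqref{hunt} with $D=\Omega$ and $U=\Omega\setminus\overline B_4$. The first term vanishes, and only exit positions $z=X_{\sigma_U}$ in $\overline B_4$ contribute to the second.

If $3\le|z|\le4$, then $\pO(r,z,y)\lesssim rH_r(y)\lesssim H_t(y)$ for $r\le t$. Take $0\le g\in C_0^\infty(B_5)$ with $g=1$ on $\overline B_4$. Since $|(-\Delta)^sg|\lesssim w$, formula \eqref{dynkin} and Lemma \ref{l:exit} give
\[
\PP_x(\sigma_U<t,\ |X_{\sigma_U}|\le4)\lesssim\int_0^tS_r^\Omega w(x)\,dr\lesssim w(x)\theta_t(x).
\]
So these positions contribute at most a multiple of $\theta_t(x)w(x)H_t(y)$.

If $|z|<3$, then $J(\xi-z)\lesssim w(\xi)$ for $\xi\in U$. By \eqref{IW}, \eqref{mass}, \eqref{H} and Lemma \ref{l:exit}, these positions contribute at most a multiple of
\[
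\int_0^tS_r^\Omega w(x)\,H_{t-r}(y)\,dr\lesssim\theta_t(x)w(x)H_t(y).
\]

\noindent\textit{Lower bound.} Now take $U=\Omega\cap B_1(x)$. We have $J(\xi-z)\gtrsim w(x)$ for $\xi\in U$ and $z\in B_3$. By \eqref{hunt} and \eqref{IW},
\[
\pO(t,x,y)\gtrsim w(x)\int_0^{t/2}\PP_x(\sigma_U>r)\int_{B_3}\pO(t-r,z,y)\,dz\,dr .
\]
The inner integral is $\approx H_t(y)$ by Lemma \ref{l:in} and \eqref{mass}. The remaining integral is $\approx\theta_t(x)$ by Lemma \ref{l:exit}.
\end{proof}

The two lemmas imply in particular that
\begin{equation}\label{unit}
\pO(t,x,y)\approx m(x)h(y),\qquad\tfrac12\le t\le1,\quad x\in\Os,\quad0<|y|\le2 .
\end{equation}
Also $\Theta=\theta_1+S_1^\Omega\Theta$ and $S_1^\Omega1\le\theta_1$, so
\begin{equation}\label{tors}
\theta_1\le\Theta\le(1+\sup\Theta)\,\theta_1 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t:heat}}]
$(i)$ If one of the points lies in $\overline B_2$, compare Lemma \ref{l:in} or Lemma \ref{l:mix} with the same lemma for $\mu=0$. Let $|x|,|y|>2$ and $U=\Omega\setminus\overline B_1$. We claim that
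\begin{equation}\label{out}
\pO(t,x,y)\approx p_0^U(t,x,y)+\theta_t(x)w(x)\,\theta_t(y)w(y).
\end{equation}
The right-hand side does not depend on $\mu$, so \eqref{out} implies \eqref{heat}.

We have $\pO\ge p_\mu^U\approx p_0^U$. By Lemma \ref{l:mix}, also
\[
\pO(t,x,y)\ge\int_A\pO(\tfrac t2,x,z)\pO(\tfrac t2,z,y)\,dz\gtrsim\theta_t(x)w(x)\theta_t(y)w(y).
\]
For the upper bound let $0<|z|\le1$ and $r\le t$. Lemmas \ref{l:mix} and \ref{l:in} and \eqref{mass} give
\[
\pO(r,z,y)\lesssim\theta_t(y)w(y)H_r(z)\lesssim\theta_t(y)w(y)\int_{B_{3/2}}\pO(r,z,\xi)\,d\xi .
\]
Insert this in the last term of \eqref{hunt}, and then use \eqref{hunt} again with $\xi$ in place of $y$. We obtain
\[
(\pO-p_\mu^U)(t,x,y)\lesssim\theta_t(y)w(y)\int_{B_{3/2}}\pO(t,x,\xi)\,d\xi\lesssim\theta_t(y)w(y)\theta_t(x)w(x),
\]
where the last step is Lemma \ref{l:mix}. This proves \eqref{out}.

$(ii)$ Since $\Omega\subset B_R$, \eqref{tors} gives $m\approx h\Theta$. Dividing the unit time interval into three parts, we get
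\[
p_0^\Omega(1,x,y)\lesssim\PP_x(\sigma_\Omega>\tfrac13)\,\PP_y(\sigma_\Omega>\tfrac13)\lesssim\theta_1(x)\theta_1(y).
\]
So $\pO(1,x,y)\lesssim m(x)m(y)$ by (i). The reverse bound follows from \eqref{unit} with $t=\frac12$ and the Chapman--Kolmogorov equation.

As $\|m\|_{L^2}\approx1$, the operator $P_1$ is Hilbert--Schmidt with positive kernel. Its largest eigenvalue $e^{-\lambda_1}\approx1$ is simple, with an eigenfunction $\psi_1\approx m$, and $P_t\psi_1=e^{-\lambda_1t}\psi_1$. By \eqref{inv} and \eqref{W},
\[
h(x)-P_1h(x)\ge\int_{|z|>R}p_\mu(1,x,z)h(z)\,dz\gtrsim h(x),\qquad x\in\Os.
\]
Integrating against $\psi_1$ gives $\lambda_1\gtrsim1$. Finally, for all $t\ge1$,
\[
\pO(t,x,y)\approx m(y)\,P_{t-1}\psi_1(x)\approx e^{-\lambda_1t}m(x)m(y).\qedhere
\]
\end{proof}

\subsection{Green function estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{t:green}}]
By the last display, $G_\mu^\Omega\approx\int_0^{64}\pO\,dt$, and the same holds for $\mu=0$.

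\smallskip\noindent\textbf{Case 1:} $|y|\ge6$. The logarithmic term vanishes. If $|x|>2$, then \eqref{heat} gives $G_\mu^\Omega\approx G_0^\Omega$. If $|x|\le2$, Lemma \ref{l:mix} and \eqref{H} give $G_\mu^\Omega(x,y)\approx h(x)\theta_1(y)$ and $G_0^\Omega(x,y)\approx\theta_1(y)$. In both cases \eqref{green} follows.

\smallskip\noindent\textbf{Case 2:} $|y|<6$. By Lemma \ref{l:in} we may integrate \eqref{W}, and $G_0^\Omega(x,y)\approx|x-y|^{2s-N}$. We have
\begin{equation}\label{short}
\int_0^{|y|^{2s}}p_\mu(t,x,y)\,dt\approx\Big(\frac{|x|}{|y|}\Big)^\tau|x-y|^{2s-N}.
\end{equation}
Indeed, if $|x|\ge|y|/2$, both factors $H_t$ are comparable to $1$. If $|x|<|y|/2$, the integrand is comparable to $tH_t(x)|y|^{-N-2s}$, and we use \eqref{H}. Next,
\[
\int_{|y|^{2s}}^{64}p_\mu(t,x,y)\,dt\approx|x|^\tau|y|^\tau\int_{|y|^{2s}}^{64}t^{-\frac{N+2\tau}{2s}}\,dt .
\]
If $\mu>\mu_0$, this is $\lesssim(|x|/|y|)^\tau|y|^{2s-N}$, which is absorbed by \eqref{short}. If $\mu=\mu_0$, it is $\approx|x|^\tau|y|^\tau(1+\ln^+\frac4{|y|})$, and the term $|x|^\tau|y|^\tau=(|x|/|y|)^\tau|y|^{2s-N}$ is again absorbed.
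\end{proof}

\subsection{The optimal weight}
We return to general open sets.

\begin{lemma}\label{l:omega}
Let $b_0\le b<2s-\tau$. Then $\int_{\R^N} h\omega_b\,dx<\infty$, and
\begin{gather}
P_t\omega_b\lesssim\min\big\{\omega_b,\ t^{-\frac{b+\tau}{2s}}h\big\},\qquad0<t\le1,\label{om1}\\
P_1\omega_b\lesssim\int_0^1P_t\omega_b\,dt\lesssim m\lesssim\int_0^1P_t\1_A\,dt.\label{om2}
\end{gather}
Consequently, with the value $+\infty$ allowed,
\begin{equation}\label{equiv}
\G[f]\approx\sum_{k\ge0}P_km\approx\varphi\approx m+P_1\varphi\qquad\text{whenever }\1_A\lesssim f\lesssim\omega_b .
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
We have $0\le b<N+\min\{\tau,0\}$ and $0\le b+\tau<2s$. Together with $\tau<2s$, this gives $\int h\omega_b\,dx<\infty$ and $\int_{B_2}H_t\omega_b\,dx\lesssim1$ for $t\le1$. Moreover,
\[
\int_{\R^N}\frac{H_1(y)|y|^{-b}}{(1+|x-y|)^{N+2s}}\,dy\lesssim(1+|x|)^{-b},
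\]
as one sees by splitting the integral at $|y|=1$ and $|y|=|x|/2$. By \eqref{W} and scaling,
\[
P_t\omega_b(x)\lesssim H_t(x)(t^{1/2s}+|x|)^{-b}\approx h(x)(t^{1/2s}+|x|)^{-b-\tau}.
\]
This proves the second bound in \eqref{om1}. For $|x|\le3$ it also proves the first bound in \eqref{om1} and the middle one in \eqref{om2}. For $|x|>3$, apply Lemma \ref{l:mix} on $B_2$ and \eqref{heat} outside $B_2$ to get
\[
P_t\omega_b(x)\lesssim\theta_t(x)w(x)+S_t^\Omega w(x).
\]
The same two bounds now follow from $S_t^\Omega w\lesssim w$ and Lemma \ref{l:exit}.

The first bound in \eqref{om2} holds because $P_1\omega_b=P_tP_{1-t}\omega_b\lesssim P_t\omega_b$. The last one follows from \eqref{unit}. Finally, $\G[f]=\sum_{k\geq0}P_k\int_0^1P_tf\,dt$ gives \eqref{equiv}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:weight}}]
$(i)$ If \eqref{G} fails, then $\R^N\setminus\Omega$ is polar and $\pO=p_{\mu_0}$ in $\Os\times\Os$. By \eqref{W}, this kernel is comparable to $h(x)h(y)/t$ for large $t$. Hence $G_\mu^\Omega\equiv\infty$.

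Assume \eqref{G}. We first show that $\varphi\le Ch$. If $\mu>\mu_0$, then \eqref{inv} and \eqref{W} give $P_t\1_A\lesssim h\min\{1,t^{-(N+2\tau)/2s}\}$. This is integrable in $t$, and \eqref{equiv} applies.

If $\mu=\mu_0$, put
\[
g(x):=h(x)-P_1h(x)=\E_x[e_1h(X_1);\,\sigma_\Omega\le1]\ge0.
\]
If $g$ vanished a.e.\ in $\Omega$, the Markov property would give $\PP_x(\sigma_\Omega<\infty)=0$ for a.e.\ $x\in\Omega$. This is impossible, because a set of positive capacity is hit with positive probability from every point. So $a:=\int_\Omega mg\,dx>0$. Using \eqref{unit} twice we get $P_2g\gtrsim am$. Therefore
\[
a\varphi\lesssim\sum_{k\ge0}P_kg=\sum_{k\geq0}(P_kh-P_{k+1}h)\le h.
\]

If $\tau\le0$, then $h\le H_1$. If $\tau>0$, then $\pO\le p_0$, so $\varphi$ is bounded. In both cases $\varphi\le CH_1$. By \eqref{unit} and \eqref{heat},
\[
P_1H_1\lesssim m+H_1S_1^\Omega1\lesssim H_1\theta_1.
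\]
Now \eqref{equiv} gives $m\lesssim\varphi\le CH_1\theta_1$. Also $\pO(1,\cdot,y)\le C_y\,\omega_{b_0}$, so $\int_1^\infty\pO(t,x,y)\,dt\le C_y\varphi(x)$. Together with \eqref{W}, this shows that $G_\mu^\Omega$ is finite off the diagonal.

$(ii)$ Suppose that $\Theta$ is bounded; then \eqref{G} holds. Fix an integer $n\ge4\sup\Theta$, so that $\PP_x(\sigma_\Omega\le n)\ge\frac34$. As $|x|\to\infty$, $e_nh(X_n)/h(x)\to1$ in $\PP_x$-probability. By \eqref{inv},
\[
\limsup_{|x|\to\infty}\frac{P_nh(x)}{h(x)}\le\frac14 .
\]
Let $W:=H_1\,w(\varepsilon\,\cdot)$ with $0<\varepsilon<1$, and let $L>1$. We split the integral $P_nW(x)$ into three parts for large $|x|$. The ball $B_L(x)$ contributes at most $(\frac14+o(1))W(x)$, by the last display. By \eqref{W}, the set $\{|y|\ge|x|/2\}\setminus B_L(x)$ contributes at most $C_nL^{-2s}W(x)$. The set $\{|y|<|x|/2\}$ contributes at most $C_n\varepsilon^{-N}|x|^{-N-2s}\le C_n'\varepsilon^{2s}W(x)$. Choosing $L$ large and $\varepsilon$ small, we obtain $P_nW\le W/2$ outside some ball $B$.

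Let $u_k:=\int_0^{kn}P_tw\,dt$, so that $u_{k+1}=u_1+P_nu_k$. By \eqref{om2} and $m\le H_1w\le\omega_{b_0}$, we have $u_1\le Cm$. In view of (i) we may choose $M$ with $u_1\le MW/2$ everywhere and $\varphi\le MW$ in $B$. Induction gives $u_k\le MW$ for all $k$. Thus $\varphi\le C\omega_{b_0}$, and \eqref{equiv} and \eqref{om2} yield $\varphi\le Cm$. By \eqref{tors}, $\theta_1$ may be replaced by $\Theta$.

Conversely, suppose that $\varphi\le Cm$. For $|x|\ge2$ put $\sigma:=|x|^{2s}\wedge\sigma_{B_{|x|/2}(x)}$. For $t<\sigma$ we have $e_tw(X_t)\gtrsim w(x)$. Hence
\[
\E_x[\sigma_\Omega\wedge\sigma]\lesssim\varphi(x)/w(x)\le C.
\]
Since $\sigma\to\infty$ in probability as $|x|\to\infty$, there are $t_1$ and $R_1$ such that $\PP_x(\sigma_\Omega>t_1)\le\frac12$ for $|x|\ge R_1$. As $\inf_x\PP_x(|X_1|\ge R_1)>0$, we get $\sup_x\PP_x(\sigma_\Omega>1+t_1)<1$. So $\Theta$ is bounded.

$(iii)$ The proof of Theorem \ref{t:heat}(ii) shows that $P_km\approx e^{-\lambda_1k}m$ and $m\approx h\Theta$. Apply \eqref{equiv}.
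\end{proof}

\section{Dual problems}\label{s:dual}

\subsection{Continuity at the origin}

\begin{lemma}\label{l:cont}
If $|g|\le h$ and $t>0$, then $P_tg/h$ extends to a continuous function on $\Omega$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
\textbf{Step 1:} $\Omega=\R^N$. By scaling we take $t=1$. Continuity away from $0$ follows by dominated convergence. By \eqref{inv},
\[
Q_t(x,dy):=h(x)^{-1}p_\mu(t,x,y)h(y)\,dy
\]
is a semigroup of probability kernels. Put
\[
\beta(r):=\sup\{Q_1f(x)-Q_1f(x'):\ 0\le f\le1,\ x,x'\in B_r\setminus\{0\}\}.
\]
We must show that $\beta(0+)=0$. We use Doeblin's argument.

Let $r$ be small, $t=r^{2s}$, $x,x'\in B_r\setminus\{0\}$ and $L\ge2$. By \eqref{W},
\[
Q_t(x,\cdot)\ge c\,Q_t(x',\cdot),\qquad Q_t(x,\R^N\setminus B_{Lr})\le C L^{\tau-2s},
\]
where $c,C>0$ depend only on $N,s,\mu$. So the positive and negative parts of $Q_t(x,\cdot)-Q_t(x',\cdot)$ have equal mass, at most $1-c$, and each has mass at most $CL^{\tau-2s}$ outside $B_{Lr}$. The function $Q_{1-t}f$ takes values in $[0,1]$. By scaling, its oscillation on $B_{Lr}$ is at most $\beta(2Lr)$. Since $Q_1=Q_tQ_{1-t}$,
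\[
\beta(r)\le(1-c)\beta(2Lr)+2CL^{\tau-2s}.
\]
Let $r\to0$ and then $L\to\infty$. As $\tau<2s$, we obtain $\beta(0+)=0$.

\smallskip\noindent\textbf{Step 2:} general $\Omega$. Put $g_\varepsilon:=P_{t-\varepsilon}g$. Then $|g_\varepsilon|\le h$ and
\[
|P_tg-P_\varepsilon^{\R^N}g_\varepsilon|\le h-P_\varepsilon h.
\]
By Step 1 it suffices to show that $P_\varepsilon h/h\to1$ locally uniformly in $\Omega$ as $\varepsilon\to0$. In $B_2$, Lemma \ref{l:in} and \eqref{W}--\eqref{H} give $h-P_\varepsilon h\lesssim\varepsilon H_\varepsilon\lesssim\varepsilon^{1-\kappa}h$. On a compact subset of $\Os$ we have, for small $\delta$,
\[
h(x)\ge P_\varepsilon h(x)\ge e^{-C\varepsilon}\,\PP_0(\sigma_{B_\delta}>\varepsilon)\inf_{B_\delta(x)}h .
\]
Let $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

By \eqref{W}, $\pO(t/2,\cdot,y)\le C_{t,y}h$. Lemma \ref{l:cont} therefore shows that the limit
\[
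k_t^\Omega(y):=\lim_{x\to0}\frac{\pO(t,x,y)}{h(x)}
\]
exists. We put $k_t:=k_t^{\R^N}$ and $K:=\int_0^\infty k_t^\Omega\,dt$. For $0<\varepsilon\le1$ we have
\begin{equation}\label{dom}
\frac{\pO(t,x,y)}{h(x)}\approx\frac{\pO(t,x',y)}{h(x')},\qquad0<|x|,|x'|\le\varepsilon^{1/2s},\quad t\ge\varepsilon,\quad y\in\Os .
\end{equation}
For $t=\varepsilon$ this follows from Lemmas \ref{l:in} and \ref{l:mix}, and the semigroup property extends it to $t>\varepsilon$. With $x'$ fixed, \eqref{dom} provides a majorant as $x\to0$. In particular $k_{t+r}^\Omega=P_rk_t^\Omega$.

\begin{lemma}\label{l:pot}
Assume \eqref{G}. Let $b_0\le b<2s-\tau$, $|f|\le\omega_b$ and $v=\G[f]$. Then $|v|\lesssim\varphi$ and
\begin{equation}\label{small}
|v-P_tv|\lesssim\min\big\{t\omega_b,\ t^{1-\frac{b+\tau}{2s}}h\big\},\qquad0<t\le1 .
\end{equation}
Moreover, $v/h$ extends continuously to $\Omega$, with $(v/h)(0)=\int_\Omega Kf\,dx$.
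\end{lemma}

\begin{proof}[\textbf{Proof}]
We may assume $f\ge0$. The two bounds follow from Lemma \ref{l:omega}, because $v-P_tv=\int_0^tP_rf\,dr$. Since $v\le Ch$, Lemma \ref{l:cont} and \eqref{small} show that $v/h$ is a uniform limit of continuous functions. By \eqref{dom} and dominated convergence,
\[
(P_\varepsilon v/h)(0)=\int_\varepsilon^\infty\!\!\int_\Omega k_t^\Omega f\,dx\,dt .
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Test functions and the fundamental solution}

\begin{lemma}\label{l:dual}
Assume \eqref{G} and let $b<2s-\tau$. The map $\psi\mapsto h\psi$ embeds $H_0^s(\Omega;|x|^\tau)$ in $L^1(\Omega;w)$. Furthermore:

$(i)$ if $\psi\in\X_b$, then $h\psi=\G[\Dt\psi]$ a.e.;

$(ii)$ if $f\in C_0^\infty(\Os)$, then $\psi:=\G[f]/h$ belongs to $\X_b$ and $\Dt\psi=f$ in $\Os$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\CE$ be the bilinear form of $\CL$. The ground state representation (see \cite{FLS} and \cite[(2.1)]{CGN}) states that $\CE(h\psi,h\xi)=\langle\psi,\xi\rangle_{s,\tau}$ for $\psi,\xi\in C_0^\infty(\R^N\setminus\{0\})$. Keeping only the pairs $x\in D_n$, $y\notin D_n$, we see that $\CE(\zeta,\zeta)\ge c_n\|\zeta\|_{L^2}^2$ on $H_0^s(D_n)$.

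Let $0\le f\le\omega_b$. Then $v_n:=\int_0^\infty P_t^{D_n}f\,dt$ lies in $H_0^s(D_n)$ and satisfies $\CE(v_n,\zeta)=\int f\zeta\,dx$ for all $\zeta\in H_0^s(D_n)$. Also $v_n\uparrow\G[f]$ and
\[
\CE(v_n,v_n)\le\int f\,\G[f]\,dx\le C\int h\omega_b\,dx<\infty .
\]
For $\zeta\in C_0^\infty(\Os)$ and large $n$ it follows that
\[
\int f|\zeta|\,dx=\CE(v_n,|\zeta|)\le C\,\CE(\zeta,\zeta)^{1/2}.
\]
Take $f=w$. If $(\psi_j)$ is a Cauchy sequence in $C_0^\infty(\Os)$, then $h\psi_j$ converges in $L^1(\Omega;w)$ to some $h\psi$. By Fatou's lemma, $\psi_j\to\psi$ in norm. This proves the embedding.

For general $f$, the functional $\xi\mapsto\int fh\xi\,dx$ is bounded on $H_0^s(\Omega;|x|^\tau)$. The function $v_n/h$ is the orthogonal projection of its Riesz representative on $h^{-1}H_0^s(D_n)$. These subspaces increase and have dense union, so the representative is $\G[f]/h$. By linearity this holds whenever $|f|\le C\omega_b$.

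$(i)$ For $\xi\in C_0^\infty(\Os)$, symmetrization and condition (b) give
\[
\langle\psi,\xi\rangle_{s,\tau}=\lim_{\delta\to0}\int h\xi\,(-\Delta)^s_{\tau,\delta}\psi\,dx=\int h\xi\,\Dt\psi\,dx .
\]
So $\psi$ is the Riesz representative associated with $f=\Dt\psi$.

$(ii)$ The function $v=\G[f]$ belongs to $L^1(\R^N;w)$ and is locally bounded in $\Os$. Passing to the limit in the equation for $v_n$, we get $(-\Delta)^sv=f-Vv$ in $\mathcal D'(\Os)$. Interior regularity (see \cite[Section 2]{RS}) and a bootstrap give $v\in C^\infty(\Os)$. Hence the truncated integrals in (b) are locally bounded, uniformly in $\delta$, and $\Dt\psi=\CL v=f$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:fund}}]
By Lemmas \ref{l:dual} and \ref{l:pot}, each $\psi\in\X_b$ has a continuous representative, $h|\psi|\le C\varphi$, and $\psi(0)=\int K\,\Dt\psi\,dx$.

Fix $y\in\Os$. For $x$ near $0$, \eqref{W} and \eqref{H} give $\int_0^\varepsilon\pO(t,x,y)\,dt\le C_y\,\varepsilon^{2-\kappa}h(x)$. With \eqref{dom}, this shows that $G_\mu^\Omega(x,y)/h(x)\to K(y)$ as $x\to0$. It remains to estimate $K$.

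By \eqref{unit}, $k_1^\Omega\approx m$. So \eqref{equiv} gives $\int_1^\infty k_t^\Omega\,dt=\G[k_1^\Omega]\approx\varphi$. For $|y|\ge1$ and $t\le1$, Lemma \ref{l:mix} gives $k_t^\Omega(y)\lesssim t^{-\tau/2s}m(y)$. Hence $K\approx\varphi$ in $\Omega\setminus B_1$.

For $|y|<1$, Lemma \ref{l:in}, the bound $\varphi\le Ch$ and scaling give
\[
K(y)=\int_0^1k_t(y)\,dt+O(h(y))=|y|^{2s-N-\tau}\int_0^{|y|^{-2s}}k_t(\mathbf e)\,dt+O(h(y)),
\]
where $\mathbf e$ is any unit vector. We have $k_1=P_{1/2}^{\R^N}k_{1/2}$ and $k_{1/2}\lesssim h$. By Lemma \ref{l:cont} and \eqref{W}, $k_1/h$ has a limit $a>0$ at the origin. Thus
\[
k_t(\mathbf e)=t^{-\frac{N+\tau}{2s}}k_1(t^{-1/2s}\mathbf e)\sim a\,t^{-\frac{N+2\tau}{2s}}\qquad\text{as }t\to\infty .
\]
Since $h=o(\Phi_{s,\mu})$ at the origin, $K/\Phi_{s,\mu}$ tends there to $\int_0^\infty k_t(\mathbf e)\,dt$ if $\mu>\mu_0$, and to $2sa$ if $\mu=\mu_0$. We define $c_{s,\mu}$ as the reciprocal of this limit. Then $\PhO=c_{s,\mu}K$ has all the stated properties.
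\end{proof}

\begin{remark}\label{r:same}
If $\zeta\in C_0^\infty(\Os)$, then $\zeta/h\in\X_0$. So weak solutions are distributional solutions in $\Os$. In particular $\CL\PhO=0$ in $\Os$, and $\PhO$ is smooth there.

Let $\Omega$ be bounded with the exterior ball property. Denote by $\Phi_1,\Phi_2$, in either order, our function $\PhO$ and the fundamental solution used in \cite{CW,CGN}. Both are classical solutions in $\Os$, vanish continuously on $\partial\Omega$, and are asymptotic to $\Phi_{s,\mu}$ at $0$. For $\varepsilon>0$, the function $z=(\Phi_1-(1+\varepsilon)\Phi_2)/h$ tends to $-\infty$ at the origin and satisfies $\Dt z=0$ in $\Os$. At a positive maximum we would have $\Dt z>0$, so $z\le0$. Hence $\Phi_1=\Phi_2$.
\end{remark}

\section{Poisson problems}\label{s:poisson}

\subsection{Measure sources}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
\textit{A priori estimate.} Put $u:=\G[\nu]+\ell\PhO$ and $U:=\G[|\nu|]+|\ell|\PhO$. By symmetry, Lemma \ref{l:pot} and \eqref{equiv},
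\[
\int_\Omega U\omega_b\,dx=\int_{\Os}\G[\omega_b]\,d|\nu|+c_{s,\mu}|\ell|\,\frac{\G[\omega_b]}h(0)\approx\|\nu\|_\varphi+|\ell|\varphi_* .
\]
This proves \eqref{apriori}, and also its converse for nonnegative data.

\smallskip\noindent\textit{Existence.} Let $\psi\in\X_b$ and $g=\Dt\psi$. The last estimate justifies Fubini's theorem, so
\[
\int_\Omega\G[\nu]\,g\,dx=\int_{\Os}\G[g]\,d\nu=\int_{\Os}\psi h\,d\nu
\]
by Lemma \ref{l:dual}(i) and continuity. Together with \eqref{dirac}, this gives \eqref{weak}.

\smallskip\noindent\textit{Uniqueness.} By Lemma \ref{l:dual}(ii), the difference of two weak solutions annihilates $C_0^\infty(\Os)$.

\smallskip\noindent\textit{Kato type inequality.} Let $b\ge b_0$, $0\le\psi\in\X_b$, $g=\Dt\psi$ and $v=h\psi=\G[g]\geq0$. Put $M_t:=t^{-1}\int_0^tP_r\,dr$, acting on functions and on measures. Almost everywhere in $\Omega$,
\[
F_t:=\frac{u-P_tu}t=M_t\nu+\frac{c_{s,\mu}\ell}t\int_0^tk_r^\Omega\,dr,\qquad\G[|F_t|]\le M_tU\le U .
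\]
Since $P_tu^+\ge(P_tu)^+$, we have
\[
Z:=\1_{\{u>0\}}F_t-\frac{u^+-P_tu^+}t\ge0 .
\]
Apply $\int_0^LP_r\,dr$ and let $L\to\infty$. Because $P_ru^+\le P_rU\downarrow0$ a.e.\ as $r\to\infty$, we get
\[
\G[Z]=\G[\1_{\{u>0\}}F_t]-M_tu^+\le U .
\]
Multiply by $g$ and integrate. Since $\int g\,\G[Z]\,dx=\int vZ\,dx\ge0$,
\begin{equation}\label{pre}
\begin{aligned}
\int_\Omega g\,M_tu^+dx&\le\int_{\{u>0\}}vF_t\,dx\\
&\le\int_{\{u>0\}}v\,M_tf\,dx+\int_{\Os}M_tv\,d\eta^++\frac{c_{s,\mu}\ell^+}t\int_0^t\!\!\int_\Omega k_r^\Omega v\,dx\,dr .
\end{aligned}
\end{equation}

We now let $t\to0$. The operators $P_r$, $r\le1$, are uniformly bounded on $L^1(\Omega;\omega_b)$ by \eqref{om1}, and on $L^1(\Omega;\varphi)$ because $P_r\varphi\le\varphi$. For $\zeta\in C_0^\infty(\Os)$ we have $\zeta=\G[\CL\zeta]$ by Lemma \ref{l:dual}(i). So $P_r\zeta\to\zeta$ in both spaces, by \eqref{small}, $\varphi\le Ch$ and $\int h\omega_b\,dx<\infty$. By density, $M_tu^+\to u^+$ in $L^1(\Omega;\omega_b)$ and $M_tf\to f$ in $L^1(\Omega;\varphi)$.

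By \eqref{small}, $M_tv\to v$ everywhere in $\Os$, and $0\le M_tv\le C\varphi$. Finally, \eqref{dom} and \eqref{small} give $\int k_r^\Omega v\,dx=(P_rv/h)(0)\to\psi(0)$ as $r\to0$. So \eqref{pre} yields \eqref{kato}.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[\textbf{Proof of Theorem \ref{t:nec}}]
Let $0\le f\in C_0^\infty(\Os)$, $D=D_n$ and $v:=\int_0^\infty P_t^Df\,dt$. The coercivity of $\CE$ on $H_0^s(D)$, noted in the proof of Lemma \ref{l:dual}, does not use \eqref{G}. Since $V$ is bounded on $D$, the function $v$ is bounded and lower semicontinuous. Moreover, $v=\int_0^\infty S_r^Dg\,dr$ with $g:=(f-Vv)\1_D$. As $v\ge0$,
\[
\frac{v-S_t^{\R^N}v}t\le\frac{v-S_t^Dv}t=\frac1t\int_0^tS_r^Dg\,dr\qquad\text{a.e. in }\R^N.
\]
Letting $t\to0$, we get $(-\Delta)^sv\le g$ in $\mathcal D'(\R^N)$.

Let $v_\varepsilon$ and $g_\varepsilon$ be standard mollifications. For small $\varepsilon$ we have $0\le v_\varepsilon\in C_0^\infty(\Os)$ and $\CL v_\varepsilon\le g_\varepsilon+Vv_\varepsilon$ in $\R^N$. The right-hand side is uniformly bounded, is supported in a fixed compact set, and tends a.e.\ to $f\1_D$. Since $u\geq0$, Fatou's lemma and dominated convergence give
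\[
\int v\,d\nu\le\liminf_{\varepsilon\to0}\int u\,\CL v_\varepsilon\,dx\le\int uf\,dx .
\]
Letting $n\to\infty$, we obtain $\int\G[\nu]f\,dx\le\int uf\,dx$. Thus $\G[\nu]\le u$ a.e., and
\[
\int\varphi\,d\nu=\int\G[\nu]\,w\,dx\le\int uw\,dx<\infty .
\]
Since $\nu\ne0$, Theorem \ref{t:weight}(i) shows that \eqref{G} holds.
\end{proof}

\subsection{Weak Lebesgue estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{t:marc}}]
In this proof all constants may depend on $\Omega$. We write $|E|_\varphi:=\int_E\varphi\,dx$, and we note that $q'=(N+\gamma)/2s$.

\smallskip\noindent\textbf{Step 1:} the estimate. Let $t=r^{2s}\le1$. Markov's inequality gives $\PP_y(\sigma_\Omega>t/2)\le2r^{-2s}\Theta(y)$. If $\Omega$ is $C^{1,1}$, then $\PP_y(\sigma_\Omega>t/2)\lesssim r^{-s}d(y)^s\approx r^{-s}\Theta(y)$ by \cite[Theorem 1.1]{CKS}. We use these bounds for $|y|\ge2$, and \eqref{H} for $|y|<2$. By \eqref{heat},
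\[
\pO(t,x,y)\lesssim r^{-N}H_t(y)\,\PP_y(\sigma_\Omega>t/2)\lesssim r^{-N-\gamma}\varphi(y),\qquad|x|\ge r .
\]
By \eqref{W} for $|y|\le3$ and Lemma \ref{l:mix} for $|y|>3$,
\[
\pO(t,x,y)\lesssim(|x|/r)^\tau\,r^{-N-\tau}\varphi(y),\qquad|x|<r .
\]
Since $q+1\le\frac{2N}{N-s}$ and $\tau\ge\frac{2s-N}2$, we can fix $a>q$ with $\tau(a+1)>-N$. Using $P_t\varphi\le\varphi$ on $\{|x|\ge r\}$ and direct integration on $B_r$, we get
\[
\int_\Omega\pO(t,x,y)^a\varphi(x)\,dx\lesssim\varphi(y)^a\big(r^{-(N+\gamma)(a-1)}+r^{-(N+\tau)(a-1)}\big)\lesssim\varphi(y)^a\,t^{-q'(a-1)} .
\]
The final bound also holds for $t\ge1$, where $\pO(t,x,y)\approx e^{-\lambda_1t}\varphi(x)\varphi(y)$. By H\"older's inequality and $P_t\varphi\le\varphi$, for every Borel set $E\subset\Omega$,
\[
P_t[\varphi\1_E]\lesssim\varphi\,\min\big\{1,\ (t^{-q'}|E|_\varphi)^{1/a'}\big\}.
\]
As $q'>a'$, integration in $t$ gives $\G[\varphi\1_E]\lesssim|E|_\varphi^{1/q'}\varphi$. By symmetry and Lemma \ref{l:pot},
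\[
\int_E|u|\varphi\,dx\lesssim|E|_\varphi^{1/q'}(\|\nu\|_\varphi+|\ell|).
\]
The choice $E=\{|u|>\lambda\}$ proves \eqref{marc}.

\smallskip\noindent\textbf{Step 2:} optimality for $C^{1,1}$ sets. Suppose that \eqref{marc} holds with an exponent $\tilde q$. For small $r$ we have $\PhO\gtrsim r^{2s-N-\tau}$ on $B_r$, and $|B_r|_\varphi\approx r^{N+\tau}$. Hence $\tilde q\le\frac{N+\tau}{N+\tau-2s}$.

Next take $\ell=0$ and $\nu=\delta_y/\varphi(y)$ with $r=d(y)\to0$. By Theorem \ref{t:green}, $u\gtrsim r^{s-N}$ on $B_{r/2}(y)$, and $|B_{r/2}(y)|_\varphi\approx r^{N+s}$. Hence $\tilde q\le\frac{N+s}{N-s}$. The two bounds together give $\tilde q\le q$.

\smallskip\noindent\textbf{Step 3:} optimality for general sets. Let $\mathbf e$ be a unit vector, and put
\[
y_j=(9+2^{-j})\mathbf e,\qquad r_j=16^{-j},\qquad O_j=B_{r_j}(y_j),\qquad\Omega=B_8\cup\bigcup_{j\ge1}O_j .
\]
For $k\ne j$ we have $\mathrm{dist}(O_j,O_k)\ge2^{-j-2}$. Hence, uniformly in $k$ and $\xi\in O_k$,
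\[
\int_{\Omega\setminus O_k}J(\xi-z)\Theta(z)\,dz\lesssim1+\sum_j16^{-jN}2^{j(N+2s)}<\infty .
\]
By the strong Markov property and \eqref{IW} with $\mu=0$, $\Theta(x)\approx\E_x\sigma_{O_k}$ in $O_k$. So $\varphi\approx r_k^{2s}$ in $B_{r_k/2}(y_k)$. For $\ell=0$ and $\nu=\delta_{y_k}/\varphi(y_k)$, Theorem \ref{t:green} gives $u\gtrsim r_k^{-N}$ on this ball, whose weighted measure is $\approx r_k^{N+2s}$. Letting $k\to\infty$, we see that \eqref{marc} fails for every exponent larger than $1+\frac{2s}N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{Symmetric stable processes in cones}, Potential Anal. 21 (2004), 263--288.

\bibitem{BBB} A. Beldi, N. Belhaj Rhouma and A. BenAmor, \emph{Pointwise estimates for the ground states of singular Dirichlet fractional Laplacian}, arXiv:1211.0560.

\bibitem{BA} A. BenAmor, \emph{The heat equation for the Dirichlet fractional Laplacian with Hardy's potentials: properties of minimal solutions and blow-up}, arXiv:1606.01784.

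\bibitem{BBGM} M. Bhakta, A. Biswas, D. Ganguly and L. Montoro, \emph{Integral representation using Green function for fractional Hardy equation}, arXiv:1907.00186.

\bibitem{Book} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and Z. Vondra\v cek, \emph{Potential Analysis of Stable Processes and its Extensions}, Lecture Notes in Math. 1980, Springer, 2009.

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, \emph{Fractional Laplacian with Hardy potential}, Comm. Partial Differential Equations 44 (2019); arXiv:1710.08378.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, \emph{Heat kernel estimates for the fractional Laplacian with Dirichlet conditions}, Ann. Probab. 38 (2010).

\bibitem{BJKP} K. Bogdan, T. Jakubowski, P. Kim and D. Pilarczyk, \emph{Self-similar solution for Hardy operator}, J. Funct. Anal. 285 (2023).

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008).

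\bibitem{CGN} H. Chen, K. T. Gkikas and P.-T. Nguyen, \emph{Poisson problems involving fractional Hardy operators and measures}, arXiv:2210.16531.

\bibitem{CGN2} H. Chen, K. T. Gkikas and P.-T. Nguyen, \emph{Semilinear elliptic equations involving fractional Hardy operators}, arXiv:2302.02099.

\bibitem{CV} H. Chen and L. V\'eron, \emph{Semilinear fractional elliptic equations involving measures}, J. Differential Equations 257 (2014); arXiv:1305.0945.

\bibitem{CW} H. Chen and T. Weth, \emph{The Poisson problem for the fractional Hardy operator: distributional identities and singular solutions}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2009.10957.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, \emph{Heat kernel estimates for the Dirichlet fractional Laplacian}, J. Eur. Math. Soc. 12 (2010).

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}, J. Math. Pures Appl. 143 (2020); arXiv:1809.01782.

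\bibitem{FMT} S. Filippas, L. Moschini and A. Tertikas, \emph{Sharp two-sided heat kernel estimates for critical Schr\"odinger operators on bounded domains}, Comm. Math. Phys. 273 (2007).

\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor, \emph{Markovian bridges: construction, Palm interpretation, and splicing}, Seminar on Stochastic Processes 1992, Birkh\"auser, 1993.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008).

\bibitem{JW} T. Jakubowski and J. Wang, \emph{Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential}, Potential Anal. 53 (2020); arXiv:1809.02425.

\bibitem{Kul} T. Kulczycki, \emph{Intrinsic ultracontractivity for symmetric stable processes}, Bull. Polish Acad. Sci. Math. 46 (1998).

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014).

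\end{thebibliography}

\end{document}
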